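# Exit times in chaotic flows: how many cells does the eddy diffusivity need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time that a weakly diffusing tracer takes to cross $N$ cells of a planar incompressible flow, periodic in space and time. We prove that its distribution function differs from the inverse Gaussian one, built on the mean velocity and the eddy diffusivity, by at most $C\sqrt{\mathrm{Pe}/N}$, where Pe is the Péclet number. The constant depends only on bounds for the displacement and the strain per period. Nothing is assumed about chaos, islands or transport barriers. When a recirculation core survives the time dependence, the rate is attained and the threshold $N\sim\mathrm{Pe}$ is exact. The main step is a pointwise bound on the solution of the cell problem, uniform in the molecular diffusivity.

## I. INTRODUCTION

A tracer carried by a jet with recirculations alternates between flights and periods of trapping. Over long distances its motion reduces to a drift and an eddy diffusion [2,3]. Natural systems, however, contain a limited number of recirculations, so one needs to know how long these distances must be.

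Castiglione, Cencini, Vulpiani and Zambianchi [1] addressed this question through the exit time from a chain of $N$ cells. They simulated a Rossby wave and a meandering jet, both periodically perturbed. For few cells they found broad distributions, which they modeled by a Markov chain. For many cells they found an approach to the first passage law of a drifting Brownian motion. They gave no error estimate and no criterion for the crossover. Their trajectories were deterministic, although they noted that molecular diffusion smooths the finest structures in a real fluid. Here we keep this diffusion and allow it to be arbitrarily weak.

Classical homogenization [3] gives the limit at fixed Péclet number, with constants that are not controlled as that number grows. The time needed to reach the limit was studied by Fannjiang [4] and, for steady two-scale fields, by Bhattacharya and Götze [5]. Depending on the geometry, Ref. [5] obtains the final Gaussian phase after the diffusive time multiplied by logarithms or by powers of the large parameter. For steady rolls and cellular flows the transient is understood in detail [6,7].

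The closest uniform estimates are those of Ryzhik and Zlatoš [8] and Zlatoš [9], who compared front speeds with the eddy diffusivity for all *steady* planar flows. From them we take two devices: the logarithm of a principal eigenfunction, and the use of lines along which a function of finite Dirichlet integral is small. Their arguments rest on the elliptic maximum principle. This is lost in unsteady flows, where drift-independent regularity estimates are known to fail [10].

Our aim is to determine the crossover for time-periodic flows, in which the Lagrangian motion may be chaotic. We replace the elliptic maximum principle by an argument on material lines. We are not aware of an earlier sharp bound, uniform in the Péclet number, for the exit times of such flows.

Section II introduces the tools and states the results. Section III contains the estimate for the cell problem. In Section IV the diffusive model is compared with the true exit times. Section V shows that the bound is optimal for flows with recirculations, and conclusions are drawn in Section VI.

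## II. TOOLS FOR A UNIFORM DESCRIPTION OF TRANSPORT

We take the side of the cell and the period of the flow as units. The velocity $u(z,t)$, $z=(x,y)$, is smooth, divergence free and of period 1 in $x$, $y$ and $t$, with
$$|u|\le M,\qquad |\nabla u|\le M,\qquad M\ge1 .$$
The tracer obeys
$$dZ_t=u(Z_t,t)\,dt+\sqrt{2\kappa}\,dW_t,\qquad 0<\kappa\le1,\qquad \mathrm{Pe}=1/\kappa .$$
Its longitudinal coordinate is $X_t$. Until Section V, the letters $C$ and $c$ denote positive constants **depending only on $M$**.

Let $\mathcal L=\partial_t+u\cdot\nabla+\kappa\Delta$, and let $\langle\cdot\rangle$ be the average over a cell and a period. We orient the axis so that $v=\langle u_1\rangle\ge0$. The corrector $\chi_0$ is the periodic function of zero average for which $\theta_0=x-vt+\chi_0$ solves $\mathcal L\theta_0=0$. The eddy diffusivity is
$$D=\kappa\sigma^2,\qquad \sigma^2=\langle|\nabla\theta_0|^2\rangle\ge1 .$$
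The cell problem gives
$$\kappa(\sigma^2-1)=\langle\chi_0(u_1-v)\rangle. \tag{1}$$
The spatial mean of $\chi_0$ has time derivative at most $2M$ in modulus. Hence (1) and Poincaré's inequality yield $\sigma\le C/\kappa$.

The exit time $\tau_N$ is the time needed for the longitudinal displacement to reach $N>0$. The diffusive model of Ref. [1] assigns to it the inverse Gaussian distribution
$$F_N(t)=\int_0^t\frac{N}{\sqrt{4\pi Dr^3}}\exp\Big[-\frac{(vr-N)^2}{4Dr}\Big]dr .$$
We measure the error by
$$\mathcal E(N)=\sup\,\big|P(\tau_N\le t)-F_N(t)\big|,$$
where the supremum is over $t$ and over the point and time of release.

**Theorem 1.** *For every such flow, every $\kappa\in(0,1]$ and every $N>0$,*
$$\mathcal E(N)\le C\left(\sqrt{\frac{v}{\kappa N}}+\frac{\sigma}{N}\right).$$
*In particular, $\mathcal E(N)\le C\sqrt{\mathrm{Pe}/N}$.*

The second bound follows from the first when $N\ge\mathrm{Pe}$ and is trivial otherwise. The proof rests on the following estimate.

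**Theorem 2.** *One has $\max\chi_0-\min\chi_0\le C\sigma$. Moreover, for any point and time of release, any elapsed time $t$ and $|k|\le c/\sigma$,*
$$E\,e^{k(X_t-X_0-vt)}\le2\,e^{4k^2Dt}. \tag{2}$$

Thus no release point, however special, produces flights much longer than the dispersion $\sigma$ accumulated on average in one diffusive time $1/\kappa$. Chebyshev's inequality then controls the long tail: for $vt>N$,
$$P(\tau_N>t)\le2\exp\Big[-c\min\Big(\frac{(vt-N)^2}{Dt},\frac{vt-N}{\sigma}\Big)\Big].$$

Both theorems hold for rectangular cells, with constants depending also on the aspect ratio. They pass to Lipschitz fields by mollification at fixed $\kappa$, and hence to straight channels with impermeable walls by reflection.

We use two standard tools. The first is Nash's estimate [11]. For any incompressible flow, the transition density $p$ on the torus after a time $t$ satisfies
$$|p-1|\le C/(\kappa t). \tag{3}$$

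The second is a family of tilted correctors. By the Krein–Rutman theorem, for each real $k$ there are a number $\mu(k)$ and a positive periodic function $\varphi_k$ with $\mathcal L(e^{kx-\mu(k)t}\varphi_k)=0$. Both are analytic in $k$. Put
$$v_k=\mu(k)/k,\qquad \chi_k=k^{-1}\log\varphi_k,\qquad \theta_k=x-v_kt+\chi_k,$$
normalized by $\langle\chi_k\rangle=0$. These objects are continuous in $k$ and reduce to $v,\chi_0,\theta_0$ at $k=0$. They satisfy
$$\mathcal L\theta_k+k\kappa|\nabla\theta_k|^2=0,\qquad v_k=v+k\kappa\sigma_k^2,\qquad \sigma_k^2=\langle|\nabla\theta_k|^2\rangle\ge1, \tag{4}$$
the second equation being the average of the first. We write $H_k=\max\chi_k-\min\chi_k$.

## III. THE CORRECTOR OF A TIME-PERIODIC FLOW

**Proposition.** *There is $K=K(M)$ such that $0<|k|\le1$ and $|k|H_k\le1$ imply $H_k\le K\sigma_k$.*

In two dimensions a bounded Dirichlet integral allows logarithmic peaks, and we must exclude them. The idea is that two logarithms compensate each other. Material lines confine a peak for a time of order $\log\mathrm{Pe}$, while the Dirichlet integral can support only a small multiple of $\log\mathrm{Pe}$ peaks. This forces all peaks connected in space and time to travel at one velocity, and a mass balance then bounds their height.

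We drop the index on $\theta,\chi,H$ and suppose that $H>K\sigma_k$, with $K$ large. Set
$$\delta=H/200,\qquad J=\log(e/\kappa),\qquad n=J/(4M).$$
The change $(x,\theta,k)\to(-x,-\theta,-k)$, with the flow reflected, preserves (4) and the bounds on $u$. After this change, if needed, and a shift of time, $\chi$ attains its maximum at a point $o=(z_*,0)$, and $\chi(o)\ge100\delta$.

### A. Smoothness estimates

Evaluating (4) at the extrema of $\chi$ gives $|v_k|\le M+1$.

The function $h=e^{k\theta}$ solves $\mathcal Lh=0$. The Bismut–Elworthy–Li formula [12] over one period reads
$$\nabla h(z,t)=E\big[(h(Z_{t+1},t+1)-h(z,t))\,\Xi\big].$$
Here $\Xi$ is $(2\kappa)^{-1/2}$ times a stochastic integral of the Jacobian of the flow. That Jacobian is bounded by $e^M$, so $E|\Xi|^2\le C/\kappa$. The increment of $\theta$ over the period is at most $H+C+\sqrt2\,|W_{t+1}-W_t|$ in modulus. Since $|k|\le1$, $|k|H\le1$ and $H\ge1$, the Cauchy–Schwarz inequality gives
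$$|\nabla\theta|\le CH/\sqrt\kappa . \tag{5}$$

Let $e(t)=\int|\nabla\theta|^2dz$, where the integral is over one cell. From (4),
$$\tfrac12e'=\kappa\!\int|\Delta\theta|^2-\int\nabla\theta\cdot(\nabla u)\nabla\theta+k\kappa\!\int\Delta\theta\,|\nabla\theta|^2 .$$
By (5), $k^2\kappa|\nabla\theta|^2\le C$. Therefore $e'\ge\kappa\int|\Delta\theta|^2-Ce$. Periodicity now gives
$$\max_te(t)\le C\sigma_k^2,\qquad \big\langle|(\partial_t+u\cdot\nabla)\theta|^2\big\rangle\le C\kappa\sigma_k^2, \tag{6}$$
where the second bound uses (4) again.

The spatial mean of $\chi$ has derivative $v_k-\int u_1-k\kappa e(t)$. This is bounded by $C$, because $|k|\kappa\sigma_k^2=|v_k-v|$. So the mean itself is bounded by $C$. Poincaré's inequality and the one-dimensional Sobolev inequality then show that, at every time,
$$\int\chi^2dz\le\int_0^1\max_y\chi^2\,dx\le C\sigma_k^2, \tag{7}$$
and likewise with $x$ and $y$ exchanged.

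We call *grid* a set $\{x\in x_0+\mathbb Z\}\cup\{y\in y_0+\mathbb Z\}$. By (7), at any given time, $|\chi|\le\delta$ on all horizontal and vertical lines except a fraction $C/K^2$ of them.

### B. A material grid

Let $\Phi_t$ be the flow map without diffusion, from time $0$ to time $t$. Define the periodic function
$$g(z)=\max_{|t|\le n}|\theta(\Phi_tz,t)-\theta(z,0)| .$$
Area conservation and (6) give $\|g\|_{L^2}\le CJ\sqrt\kappa\,\sigma_k$. By (5), the Lipschitz constant of $g$ is at most $Ce^{Mn}H/\sqrt\kappa\le C\delta\kappa^{-3/4}$.

A horizontal or vertical line that meets $\{g>\delta\}$ therefore contains a segment of length $c\kappa^{3/4}$ on which $g>\delta/2$. The fraction of such lines is at most
$$\frac{CJ^2\kappa\,\sigma_k^2}{\delta^2\kappa^{3/4}}\le\frac{C}{K^2}.$$
Hence there is a grid $\Gamma$ on which both $|\chi(\cdot,0)|\le\delta$ and $g\le\delta$.

Fix $|t|\le n$, and let $\ell=\{x=x_0\}$ be a vertical line of $\Gamma$. On the curve $\Phi_t\ell$ we have $|\theta-x_0|\le2\delta$. Choose another grid on which $|\chi(\cdot,t)|\le\delta$. Where the curve meets this grid, $|x-v_kt-x_0|\le3\delta$. The curve is connected and unbounded, so it meets the boundary of every square that it enters. Thus $|x-v_kt-x_0|\le3\delta+1$ along the whole curve.

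Every trajectory stays between the images of two consecutive vertical lines of $\Gamma$. It follows that
$$|(\Phi_tz)_1-x-v_kt|\le3\delta+2\le4\delta\qquad\text{for all }z,\ |t|\le n. \tag{8}$$
Combining (8) with the two properties of $\Gamma$ gives $|\chi(\Phi_tz,t)|\le6\delta$ for $z\in\Gamma$.

Call a path in $\mathbb R^2\times\mathbb R$ *high* if $\chi>10\delta$ along it. It need not be monotone in time. A high path contained in $|t|\le n$ cannot meet the moving grid. Pulled back to time $0$ by the flow, it stays in one open square of $\Gamma$. Along such a path:

**(A)** the quantity $x-v_kt$ varies by at most $8\delta+1\le9\delta$, by (8);

**(B)** two points at the same time cannot differ by a nonzero vector of $\mathbb Z^2$, since $\Phi_t$ commutes with these translations.

### C. The number of peaks

A *peak* is a connected component of $\{\chi(\cdot,0)>10\delta\}\subset\mathbb R^2$ that meets $\{\chi(\cdot,0)>12\delta\}$. Each peak lies in one square of $\Gamma$. By (5), it contains a disc of radius $c\sqrt\kappa$ on which $\chi\ge11\delta$.

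Extend $\chi-10\delta$ by zero outside the peak. This function is at least $\delta$ on the disc and vanishes at distance 2 from its center. Its Dirichlet integral is therefore at least
$$\frac{2\pi\delta^2}{\log(2/(c\sqrt\kappa))}\ge\frac{c\,\delta^2}{J}.$$
By (6), the number $m$ of peaks modulo $\mathbb Z^2$ satisfies $1\le m\le CJ/K^2$. For large $K$ we obtain
$$5m\le n. \tag{9}$$

### D. A common velocity

Let $\mathcal W$ be the component of $\{\chi>12\delta\}\subset\mathbb R^2\times\mathbb R$ that contains $o$. The group $\mathbb Z^2\times\mathbb Z$ acts on space-time by translations $(p,q)$.

**Lemma.** *There is a velocity $w$, with $|w-v_k|\le9\delta$, such that $\xi=x-wt$ is invariant under the translations preserving $\mathcal W$, and $|\xi-\xi(o)|\le18\delta$ on $\mathcal W$.*

*Proof.* Form a graph whose vertices are the copies of the peaks at all integer times. Join two vertices if a high path connects them within a slab $j\le t\le j+1$, with $j$ an integer.

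Cut any polygonal path in $\mathcal W$ at integer times. This shows that all points of $\mathcal W$ at integer times belong to vertices of one connected component $\mathcal G$ of the graph. The group $G$ of translations preserving $\mathcal G$ contains those preserving $\mathcal W$. It acts freely on the vertices of $\mathcal G$, with at most $m$ orbits.

Choose a tree $\mathcal T\subset\mathcal G$ that contains the peak of $o$ and exactly one vertex of each orbit. Since $\mathcal G$ is connected, $G$ is generated by the symmetric set of those $\gamma$ for which $\mathcal T+\gamma$ is adjacent to $\mathcal T$. For each such generator, a chain of at most $2m-1$ edges joins $o$ to $o+\gamma$. It gives a high path contained in $|t|\le2m$.

By (B), a generator with $q=0$ is zero. If $G$ is trivial, take $w=v_k$.

Otherwise, let $\gamma=(p,q)$ and $\gamma'=(p',q')$ be generators with $q,q'>0$. Starting from $o$, concatenate translates of their paths, adding $\gamma$ when the current time is nonpositive and subtracting $\gamma'$ when it is positive. The junction times are integers in $[-2m,2m]$, and the whole path stays in $|t|\le4m\le n$.

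Some junction time must repeat. Between two of its occurrences we have added $i\gamma-j\gamma'$, with $iq=jq'>0$. Property (B) gives $ip=jp'$. Hence all nonzero generators have the same slope $w=p_1/q$, and $\xi$ is invariant under $G$.

Next repeat the path of $\gamma$ exactly $\lceil m/q\rceil$ times. The resulting path stays in $|t|\le3m$ and ends at a time at least $m$. Property (A) gives $|w-v_k|\le9\delta/m$. This also holds when $G$ is trivial.

Finally, every point of $\mathcal W$ has a translate under $G$ that is joined to $o$, through $\mathcal T$, by a high path in $|t|\le m$. At that translate, $|\xi-\xi(o)|\le9\delta+m|w-v_k|\le18\delta$. ∎

### E. The mass balance

Put $\beta=w-v_k$ and
$$f=\chi+\xi-\xi(o)=\theta-\beta t-\xi(o)\qquad\text{on }\mathcal W.$$
By the Lemma, $f$ is single valued on the projection of $\mathcal W$ to the space-time torus. On this projection,
$$\mathcal Lf+k\kappa|\nabla f|^2=-\beta,\qquad f\le218\delta,\qquad f(o)\ge100\delta .$$
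The upper limit of $f$ at the boundary is at most $30\delta$.

Choose a smooth convex function $\Psi$ that vanishes below $40\delta$, with $\Psi'=1$ above $50\delta$ and $\Psi''\le C/\delta$. Extend $\Psi(f)$ by zero to the rest of the torus. Integration by parts gives
$$\frac{d}{dt}\int\Psi(f)\,dz=\kappa\int(\Psi''-k\Psi')(f)\,|\nabla\theta|^2dz-\beta\int\Psi'(f)\,dz .$$
By (6) and $|k|\le1/\delta$, the first term on the right has modulus at most $C\kappa\sigma_k^2/\delta$. Averaging over a period, we find
$$|\beta|\,\langle\Psi'(f)\rangle\le C\kappa\sigma_k^2/\delta. \tag{10}$$
Consequently $\int\Psi(f)\,dz$ varies by at most $C\kappa\sigma_k^2/\delta$ during a period. Its time average is at most $C\delta\langle\Psi'(f)\rangle$.

Let $V=\{f>60\delta\}$, and let $\alpha$ be the supremum of the areas of its time sections. Since $\Psi(f)\ge10\delta$ on $V$,
$$10\,\delta\,\alpha\le C\delta\langle\Psi'(f)\rangle+C\kappa\sigma_k^2/\delta .$$
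Using (10) and $|\beta|\le9\delta$, we obtain
$$|\beta|\,\alpha\le C\kappa\sigma_k^2/\delta. \tag{11}$$

By (7), $\alpha\le C/K^2\le1/4$. By (3), a tracer started anywhere lies in $V$ after a time $C\alpha/\kappa$ with probability at most $1/2$. Its exit time $\zeta$ from $V$ therefore satisfies $E\zeta\le C\alpha/\kappa$.

The function $Q=(e^{k(f-60\delta)}-1)/k$ vanishes on $\partial V$ and satisfies $\mathcal LQ=-\beta e^{k(f-60\delta)}$. The exponent has modulus at most 1 in $V$. Dynkin's formula and (11) give
$$40\delta/e\le Q(o)\le e\,|\beta|\,E\zeta\le C\sigma_k^2/\delta .$$
Thus $H\le C\sigma_k$, with $C$ independent of $K$. This is a contradiction for large $K$, and the Proposition is proved. ∎

### F. Proof of Theorem 2

We may take $K\ge1$. Letting $k\to0$ in the Proposition gives $H_0\le K\sigma$.

The difference $\eta=\chi_k-\chi_0$ satisfies $\mathcal L\eta=k\kappa(\sigma_k^2-|\nabla\theta_k|^2)$. Multiplying by $\eta$ and averaging,
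$$\langle|\nabla\eta|^2\rangle\le|k|\,(H_k+H_0)\,\sigma_k^2 .$$
Let $|k|\le1/(48K\sigma)$, and suppose that $\sigma_k\le2\sigma$ and $|k|H_k\le1$. The Proposition gives $H_k\le2K\sigma$, so $\langle|\nabla\eta|^2\rangle\le\sigma^2/4$. Hence $\sigma_k\le3\sigma/2$ and $|k|H_k\le1/24$.

Both assumed bounds hold at $k=0$ and improve strictly. By continuity they hold on the whole interval. Since $e^{k\theta_k(Z_t,t)}$ is a martingale, (4) gives
$$E\,e^{k(X_t-X_0-vt)}\le e^{|k|H_k}\,e^{k^2\kappa\sigma_k^2t}\le2e^{4k^2Dt}.\qquad∎$$

## IV. THE DIFFUSIVE MODEL COMPARED WITH THE TRUE EXIT TIMES

We now measure time by $s=\kappa t$ and put
$$Y_s=\frac{X_t-X_0}{\sigma},\qquad a=\frac{v}{\kappa\sigma},\qquad b=\frac N\sigma,\qquad \varepsilon=\sqrt{\frac ab}+\frac1b .$$
The model process is $Y^\circ_s=as+\sqrt2\,B_s$, with $B$ a standard Brownian motion. Let $\tau=\kappa\tau_N$, and let $G(b,s)$ be the probability that $Y^\circ$ reaches $b$ by time $s$. We must prove $\mathcal E(N)\le C\varepsilon$, and we may assume that $\varepsilon$ is small. All estimates below are uniform in the point and time of release.

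### A. The displacement

Let $\mathcal N$ be the standard normal distribution function, and $S=(Y_s-as)/\sqrt{2s}$. We first show that
$$|P(S\le r)-\mathcal N(r)|\le Cs^{-1/2}e^{-c|r|},\qquad s\ge1. \tag{12}$$

We use the spectral method [13]. Take a block of $\lceil1/\kappa\rceil$ periods, whose rescaled length $s_0$ lies in $[1,2]$. On continuous periodic functions define
$$P_\lambda\phi(z)=E_z\big[e^{\lambda(Y_{s_0}-as_0)}\phi(Z_{s_0/\kappa})\big].$$
By (2), $P_\lambda$ is analytic and has norm at most $C$ in a complex disc $|\lambda|\le c$. By (3), the powers of $P_0$ converge to the spatial average with error at most $Ce^{-cj}$ after $j$ steps. Analytic perturbation theory therefore applies with constants depending only on $M$. In a smaller disc it gives
$$E\,e^{\lambda(Y_s-as)}=e^{s\Lambda(\lambda)}\big(1+O(|\lambda|)\big)+O(|\lambda|e^{-cs}),$$
with $\Lambda$ analytic and bounded. An incomplete last block only replaces the function $1$ by $1+O(|\lambda|)$.

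For real $\lambda$, Eq. (4) identifies $\Lambda(\lambda)=\lambda^2\sigma^2_{\lambda/\sigma}/\sigma^2$. Cauchy's estimate then gives $\Lambda=\lambda^2+O(|\lambda|^3)$ uniformly. Thus, for $s\ge C$, $|\mathrm{Re}\,\omega|\le2$ and $|\mathrm{Im}\,\omega|\le c\sqrt s$,
$$\big|Ee^{\omega S}-e^{\omega^2/2}\big|\le Cs^{-1/2}\Big[(1+|\omega|)^3e^{-(\mathrm{Im}\,\omega)^2/4}+|\omega|e^{-cs}\Big].$$

Weight the law of $S$ and the normal law by $e^{\pm r}$, and normalize them. The difference of their characteristic functions obeys a bound of the same form. It vanishes at the origin, where its derivative is $O(s^{-1/2})$ by Cauchy's estimate. Esseen's inequality [14], with cutoff $c\sqrt s$, shows that the weighted distribution functions differ by $O(s^{-1/2})$.

Removing the weight by an integration by parts proves (12), using the sign $+$ for $r\ge0$ and the sign $-$ for $r\le0$. For $1\le s\le C$, (12) follows directly from (2).

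Next we claim that, for all $s>0$ and $y\ge b/2$,
$$|P(Y_s>y)-P(Y^\circ_s>y)|\le C\varepsilon, \tag{13}$$
and that the density of $Y_s^\circ$ at $y$ is at most $C\varepsilon$. Put $s_*=\frac14\min(b/a,b^2)$. There are three cases.

- For $s\ge s_*$, use (12) and $s^{-1/2}\le2\varepsilon$.
- For $1\le s\le s_*$, we have $y-as\ge b/4$, so (12) gives the bound $Cs^{-1/2}e^{-cb/\sqrt s}\le C/b$.
- For $s\le1$, both probabilities are at most $Ce^{-cb}$, by (2).

The bound on the Gaussian density follows from the same cases.

### B. From displacements to exit times

Define $\psi(y)=1+e^{-ay}$ for $y\ge0$ and $\psi(y)=0$ for $y<0$. The total variation of $\psi$ is at most 3. Gaussian integration gives the reflection identities
$$E\psi(Y_s^\circ)=1,\qquad E\psi(Y^\circ_s-b)=G(b,s).$$

For the true process, the first identity holds approximately:
$$|E\psi(Y_s)-1|\le\rho(s):=C\min(1,s^{-1/2})\,e^{-ca\min(s,\sqrt s)}. \tag{14}$$
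For $s\ge1$, integrate (12) against $|d\psi|$, whose mass on $y>as/2$ is at most $e^{-a^2s/2}$. For $s\le1$, the left side is at most $P(Y_s\le as/2)+e^{-a^2s/2}$. By (2) this is at most $Ce^{-cas}$ when $a\ge1$, and the bound is trivial when $a\le1$.

Since $Y_s\ge b$ implies $\tau\le s$, we can apply the strong Markov property at $\tau$ to $E\psi(Y_s-b)$. With (13) and (14), this gives
$$|P(\tau\le s)-G(b,s)|\le C\varepsilon+E\big[\rho(s-\tau);\,\tau\le s\big]. \tag{15}$$
Take $d=A/(1+a)$, with $A=A(M)$ so large that $\rho(d)\le1/4$. We split the last expectation at $\tau=s-d$.

First suppose $s-d<\tau\le s$. Since $d\le A$ and $ad\le A$, the strong Markov property and (2) show that $|Y_s-b|\le C$ with conditional probability at least $1/2$. By (13) and the density bound,
$$P(s-d<\tau\le s)\le2P(|Y_s-b|\le C)\le C\varepsilon .$$

On the remaining range, the function $r\mapsto\rho(s-r)\mathbf 1_{r\le s-d}$ has total variation $2\rho(d)\le1/2$. Replacing the law of $\tau$ by the inverse Gaussian law therefore costs at most $\mathcal E(N)/2$.

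Let $q(r)=\partial_rG(b,r)$. Considering $r\le b/(2a)$ and $r\ge b/(2a)$ separately in the explicit density gives
$$q(r)\le C\big(b^{-2}+a\sqrt{a/b}\,\big).$$
If $ab\ge1$, then $q\le Ca\varepsilon$, while $\int_0^\infty\rho\le C/a$. If $ab\le1$, then $q\le Cb^{-2}$, and splitting the integral at $s-r=b^2$ gives $\int_0^s(s-r)^{-1/2}q(r)\,dr\le C/b$. In both cases
$$\int_0^s\rho(s-r)\,q(r)\,dr\le C\varepsilon .$$

Inserting these bounds in (15) and taking the supremum, we obtain $\mathcal E(N)\le C\varepsilon+\mathcal E(N)/2$. This proves Theorem 1. ∎

## V. FLOWS WITH RECIRCULATIONS

We say that a flow has a *recirculation core* if there is a nonzero Lipschitz function $I(z,t)\ge0$ with the following properties. It has period 1 in time, it vanishes outside a bounded set of the plane, and
$$\partial_tI+u\cdot\nabla I=0.$$
That such invariant regions produce the maximal eddy diffusivity is a familiar idea [15]. We need its consequence for exit times. In this section, constants may depend on the flow but not on $\kappa$ or $N$.

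**Theorem 3.** *Suppose that $v>0$ and that the flow has a recirculation core. For all sufficiently small $\kappa$:*

*(i) $\mathcal E(N)\ge c$ whenever $C\le N\le c\,\mathrm{Pe}$;*

*(ii) $\displaystyle\sup_{N/2\le N'\le2N}\mathcal E(N')\ge c\sqrt{\mathrm{Pe}/N}$ whenever $N\ge C\,\mathrm{Pe}$.*

*Proof.* Multiply $\mathcal L\theta_0=0$ by $I$ and integrate over the plane and one period. This gives
$$v\int I\,dz=-\kappa\iint\nabla I\cdot\nabla\theta_0\le C\kappa\sigma .$$
Hence $c/\kappa\le\sigma\le C/\kappa$. It follows that $c\le a\le C$ and that $b$ is comparable to $N/\mathrm{Pe}$.

(i) Take a disc containing the support of $I$ at all times. Let $\varrho$ solve the advection–diffusion equation in this disc, with absorbing boundary and $\varrho(\cdot,0)=I(\cdot,0)$. Then
$$\frac d{dt}\int I\varrho=-\kappa\int\nabla I\cdot\nabla\varrho,\qquad 2\kappa\int_0^\infty\|\nabla\varrho\|_2^2\,dt\le\|I\|_2^2 .$$
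So $\int I\varrho\ge\|I\|_2^2-C\sqrt{\kappa t}$. From some release point, the tracer therefore remains in the disc until $t=c_1/\kappa$ with probability at least $c_2>0$.

If $N$ exceeds the diameter of the disc, then $P(\tau_N>t)\ge c_2$. On the other hand, since $v\ge0$,
$$1-F_N(t)\le N/\sqrt{\pi Dt}\le CN\kappa .$$
This is less than $c_2/2$ for $N\le c\,\mathrm{Pe}$.

(ii) Equation (1) gives $H_0\ge c\kappa\sigma^2\ge c\sigma$. Release the tracer at a point and time where $|\chi_0|\ge H_0/2$. After a large fixed rescaled time $s_1$, Eq. (3) shows that the expected value of $\chi_0$ has modulus at most $C+CH_0/s_1\le H_0/4$. Since $\theta_0$ is a martingale along the motion,
$$|E(Y_{s_1}-as_1)|\ge c. \tag{16}$$

Let $\mathcal E_*$ denote the supremum in (ii), and take $s=b/a$. The events $\tau\le s_1$ and $|Y_{s_1}|>b/2$ have probability $O(e^{-cb})$, by (2) and Doob's inequality for the martingale of Section III F. The Markov property at time $s_1$ then gives
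$$E\big[G(b-Y_{s_1},s-s_1)-G(b,s);\,|Y_{s_1}|\le b/2\big]=O(\mathcal E_*+e^{-cb}). \tag{17}$$

For general arguments,
$$G(b,s)=\mathcal N(r_-)+\mathcal N'(r_-)R(r_+),\qquad r_\pm=\frac{as\pm b}{\sqrt{2s}},$$
where $R=(1-\mathcal N)/\mathcal N'$ is Mills' ratio, with $R(r)\le1/r$ and $|R'(r)|\le1/r^2$ for $r>0$. At $s=b/a$ and for $|y|\le b/2$, Taylor's formula yields
$$G(b-y,s-s_1)-G(b,s)=\frac{y-as_1}{\sqrt{4\pi s}}+O\Big(\frac{1+y^2}{b}\Big).$$
With (16) and (17), this gives $\mathcal E_*\ge cb^{-1/2}-C/b$, which proves (ii) for large $b$. ∎

Consider now the two flows of Ref. [1]. Theorems 1 and 2 apply to the Rossby wave whenever the primary and secondary wave numbers are commensurate. They apply to the meandering jet once its far field is cut off so that it fits in a channel. The perturbation may have any amplitude.

For small amplitude and positive mean flux, Theorem 3 applies as well. In a steady recirculation the period of the closed streamlines diverges at the separatrix, so the twist is nonzero on some annulus. The KAM theorem in Pöschel's form [16] then provides a smooth radial coordinate on an annulus, together with a closed set of its values, of positive measure, whose level curves are invariant under the period map.

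Let $I(z,0)$ be the measure of the values whose curves enclose $z$. This function is Lipschitz, compactly supported and invariant under the period map. Transporting it with the flow gives a recirculation core.

## VI. CONCLUSION AND DISCUSSION

We have turned the large-$N$ scenario of Ref. [1] into an estimate valid at every size. For a planar time-periodic flow with bounded displacement and strain per period, the mean velocity and the eddy diffusivity determine the exit time distribution up to an error $C\sqrt{\mathrm{Pe}/N}$. Chaotic layers, cantori and hierarchies of islands cannot delay this regime further, even by a logarithm of the Péclet number.

Conversely, in a flow with a net drift, one recirculation core of fixed size makes a number of cells proportional to Pe necessary. For such flows and large Pe, the diffusive model becomes accurate once $N\gg\mathrm{Pe}$ and fails for $1\ll N\ll\mathrm{Pe}$.

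The results require $\kappa>0$, however small, and they do not establish a limit law for the deterministic trajectories simulated in Ref. [1]. We have not optimized the dependence of the constants on $M$. Nor have we proved that a core survives at the finite amplitude used in those simulations, although the upper bound does not depend on this. Finally, both the confinement by material lines and the counting of peaks are specific to two dimensions.
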